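# Real zeros for random convex chains: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusakova and Thäle proved that the generating polynomial of the number of vertices of a random convex chain has only real, simple zeros. We prove this directly from the definition of the model. Removing the first vertex gives a triangular linear system, and one row operation makes the system symmetric. A single identity then shows that each zero is both real and simple.

## 1. The theorem and its known proofs

Let $T$ be the triangle with vertices $A=(0,1)$, $O=(0,0)$ and $B=(1,0)$. Let $X_1,\dots,X_n$ be independent uniform points in $T$, and let $N_n$ be the number of them that are vertices of $\operatorname{conv}\{A,B,X_1,\dots,X_n\}$. This is the variable $f_0(T_n)$ of [GT]. Put
$$G_n(z)=\mathbb E\,z^{N_n},\qquad\text{so that}\quad G_0=1,\quad G_1=z .$$

A sequence $(p_k)$, extended by zeros, is a *Pólya frequency (PF) sequence* if all minors of the matrix $(p_{i-j})_{i,j\ge0}$ are nonnegative.

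**Theorem** (Gusakova–Thäle [GT, Theorems 4 and 6, Corollary 7]). *Let $n\ge1$.*

*(a) The polynomial $G_n$ has degree $n$ and has $n$ distinct real zeros, all in $(-\infty,0]$.*

*(b) The probabilities $\mathbb P(N_n=k)$ form a PF sequence, and $N_n$ is distributed as a sum of $n$ independent Bernoulli variables.*

**Previous work.** Bárány, Rote, Steiger and Zhang [BRSZ] computed $\mathbb P(N_n=n)$. Buchta found the whole law of $N_n$ as a sum over compositions [B06] and derived recurrences for it [B12]. Marckert and Morin [MM] recently gave a new proof of his formula.

The proof in [GT] quotes Buchta's formula, rewrites it recursively, and takes differences twice to obtain a three-term recurrence. After passing to monic polynomials, it applies Favard's theorem and the theorem on zeros of orthogonal polynomials [S, Theorem 3.3.1]. The PF property then comes from [ASW].

As noted in [GT, Remark 5], the interlacing criterion of Liu and Wang [LW] can be applied to the three-term recurrence instead. This is the shortest earlier route that I know. The later papers [BT] and [GM] find a hypergeometric formula for $\sum_n G_n(z)u^n$, and cite [GT] for the theorem.

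**What is new.** The new step is the argument in Section 3. It replaces the three-term recurrence and the whole theory of zeros by the identity (4). It needs neither an orthogonality measure nor an interlacing induction. In fact it treats one zero of $G_n$ at a time, without locating the zeros of the preceding polynomials.

The complete proof is in Sections 2–4 and uses no earlier result on random chains. Part (a) needs only the beta integral and the fundamental theorem of algebra. Part (b) also uses the Cauchy–Binet formula. Section 5, which is not part of the proof, gives two by-products that I have not seen elsewhere.

**Credit for ideas.** The recursion (1) is Buchta's, and cutting the hull into triangles with a common corner is the decomposition used in [MM]. I include a short proof of (1) so that nothing is imported. Pairing a symmetric system with one of its null vectors is the classical device behind Green's identity and the Christoffel–Darboux formula. The matrix $K$ below is the Green's matrix of a string with fixed ends [GK].

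## 2. Removing the first vertex

**Lemma.** *Put $t_m=m(m+1)/2$. For $m\ge1$,*
$$t_m\,G_m(z)=z\sum_{j=0}^{m-1}(m-j)\,G_j(z).\tag{1}$$

*Proof.* Write an interior point of $T$ as $(s(1-y),\,y)$ with $0<s,y<1$. This is the point at height $y$ on the segment from $A$ to $(s,0)$. The Jacobian is $1-y$. So for a uniform point, $s$ and $y$ are independent, and $y$ has density $2(1-y)$.

Among the $m$ points let $V$ be the one with the smallest $s$, and put $C=(s,0)$. Then $AV$ is almost surely the first edge of the chain. Since $V$ is chosen by the $s$-coordinates alone, its height $y$ still has density $2(1-y)$.

Given $V$, the other $m-1$ points are independent and uniform in the triangle $ACB$. The segment $VB$ cuts this triangle into $AVB$ and $VCB$, and $VCB$ has the fraction $y$ of the area. Hence the number $J$ of these points in $VCB$ satisfies, for $0\le j<m$,
$$\mathbb P(J=j)=\binom{m-1}{j}\int_0^1y^j(1-y)^{m-1-j}\,2(1-y)\,dy=\frac{m-j}{t_m}.$$

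Let $P$ be the convex hull of $V$, $B$ and these $J$ points. The union of $P$ and the triangle $AVB$ is convex, because a segment from one piece to the other stays in $ACB$ and so meets the common side $VB$. This union is therefore the whole hull, and its vertices are $A$ and the vertices of $P$.

Given $V$ and $J=j$, the $j$ points are independent and uniform in $VCB$. The affine map taking $V,C,B$ to $A,O,B$ shows that $N_m$ is then distributed as $1+N_j$. Averaging over $J$ gives (1). ∎

## 3. Proof of (a)

By (1), $G_n$ has degree $n$, with $G_n(0)=0$ and $G_n'(0)=n/t_n\neq0$. Also $G_n(x)=\mathbb E\,x^{N_n}>0$ for $x>0$. It remains to show, for $n\ge2$, that every complex zero $r\ne0$ of $G_n$ is real and simple.

Since $\max(m-j,0)=m-\min(m,j)$, we can write (1) as
$$t_mG_m+z\sum_{j=1}^{n-1}\min(m,j)\,G_j=m\,z\sum_{j=0}^{n-1}G_j\qquad(1\le m\le n).\tag{2}$$
Subtract $m/n$ times the last equation from the $m$-th. The right-hand sides cancel, leaving
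$$(D+zK)\,g(z)=G_n(z)\,v .\tag{3}$$
Here the indices run from $1$ to $n-1$, and
$$g(z)=\big(G_m(z)\big)_m,\qquad D=\operatorname{diag}(t_m),\qquad K_{mj}=\min(m,j)-\frac{mj}{n},\qquad v_m=\frac mn\,t_n .$$

At $z=r$, equation (3) says $(D+rK)g(r)=0$. The matrices $D$ and $K$ are **symmetric**, so $g(r)^{\mathsf T}K=-r^{-1}g(r)^{\mathsf T}D$. Multiplying (3) on the left by $g(r)^{\mathsf T}$ therefore gives
$$\boxed{\ \Big(1-\frac zr\Big)\sum_{m=1}^{n-1}t_m\,G_m(r)\,G_m(z)=c\,G_n(z)\ }\tag{4}$$
for all $z\in\mathbb C$, where $c=g(r)^{\mathsf T}v$ does not depend on $z$.

Put $z=\bar r$, and recall that all the $G_m$ have real coefficients. The right side of (4) vanishes. The sum on the left equals $\sum_m t_m|G_m(r)|^2$, which is positive because $G_1(r)=r\ne0$. Hence $\bar r=r$, so $r$ is real.

The sum is thus nonzero at $z=r$. So the left side of (4) has a simple zero at $r$, and therefore so does $G_n$. ∎

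## 4. Proof of (b)

This deduction is standard. By (a) and $G_n(1)=1$,
$$G_n(z)=\prod_{i=1}^n\frac{z+\rho_i}{1+\rho_i},\qquad 0=\rho_1<\rho_2<\dots<\rho_n .$$
The $i$-th factor is the generating function of a Bernoulli variable with mean $1/(1+\rho_i)$. This gives the Bernoulli representation.

Let $p_k=\mathbb P(N_n=k)$. Each finite leading block of $(p_{i-j})$ equals
$$G_n(U)=\prod_{i=1}^n\frac{U+\rho_iI}{1+\rho_i},$$
where $U$ has ones just below the diagonal and zeros elsewhere. Each factor is bidiagonal with nonnegative entries. Its minors are nonnegative, since only the identity permutation can contribute to a minor of a bidiagonal matrix. By Cauchy–Binet, all minors of the product are nonnegative. ∎

**Remark.** The three-term recurrence [GT, Theorem 1] was not needed, but it follows at once. Equation (1) also holds for $m=0$, and its second difference in $m$ is
$$t_nG_n-2t_{n-1}G_{n-1}+t_{n-2}G_{n-2}=zG_{n-1}\qquad(n\ge2).$$

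## 5. Two by-products

The same proof covers a family of non-uniform distributions.

**Proposition 1.** *For every $\alpha>0$, the Theorem holds for independent points with density proportional to $y^{\alpha-1}$ on $T$.*

*Proof.* Follow the proof of the Lemma. The coordinates $s$ and $y$ remain independent, and $y$ now has density $\alpha(\alpha+1)y^{\alpha-1}(1-y)$. The affine map from $VCB$ to $AOB$ multiplies heights by a constant, so it carries the conditional law on $VCB$ to the original law on $T$.

A triangle with a base of length $\ell$ on the $x$-axis and with height $h$ has mass proportional to $\ell h^\alpha$. So $VCB$ has the fraction $u=y^\alpha$ of the mass of $ACB$, and $u$ has density $(\alpha+1)(1-u^{1/\alpha})$. With $b_j=\prod_{i=1}^j\big(1+\frac1{\alpha i}\big)$, the beta integral gives
$$\mathbb P(J=j)=(\alpha+1)\binom{m-1}j\int_0^1u^j(1-u)^{m-1-j}(1-u^{1/\alpha})\,du=\frac{\alpha+1}{m}\Big(1-\frac{b_j}{b_m}\Big).$$

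Put $a_j=b_j-1$ and redefine $t_m=mb_m/(\alpha+1)$. Then $0=a_0<a_1<\cdots$, and (1) holds with $a_m-a_j$ in place of $m-j$. Subtracting $a_m/a_n$ times the last equation from the $m$-th gives (3) with
$$K_{mj}=\min(a_m,a_j)-\frac{a_ma_j}{a_n},\qquad v_m=\frac{a_m}{a_n}\,t_n .$$
Now $G_n'(0)=a_n/t_n>0$, and the rest of Sections 3 and 4 is unchanged. ∎

Gusakova and Thäle remark that they have no geometric interpretation of the Bernoulli representation. The matrices in (3) do have one: they describe which points are vertices.

Return to uniform points, and label them $0,1,\dots,n-1$ by increasing angle $\angle OBX_i$. Put $L=D^{-1/2}KD^{-1/2}$, and write $L_S$ for its principal submatrix indexed by $S$.

**Proposition 2.** *For every $S\subseteq\{1,\dots,n-1\}$, the probability that the vertices other than $A$ and $B$ have exactly the labels $\{0\}\cup S$ is $\frac2{n+1}\det L_S$. Consequently*
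$$G_n(z)=\frac{2z}{n+1}\,\det(I+zL).$$

*Proof.* In the proof of the Lemma, the points with a smaller angle than $V$ are exactly the $J$ points in $VCB$. So $V$ has label $J$, and the affine map preserves the labels of those $J$ points. The successive vertex labels are therefore the states visited by a Markov chain that starts from $n$, jumps from $m$ to $j<m$ with probability $(m-j)/t_m$, and stops at $0$.

Let $S=\{s_1<\dots<s_k\}$, and put $s_0=0$ and $s_{k+1}=n$. The required probability is
$$\prod_{i=1}^{k+1}\frac{s_i-s_{i-1}}{t_{s_i}} .$$
Subtracting consecutive rows shows that the matrix $(\min(s_i,s_j))_{1\le i,j\le k+1}$ has determinant $\prod_i(s_i-s_{i-1})$. The Schur complement of its corner entry $n$ is $K_S$, so this determinant also equals $n\det K_S$. The probability is thus $(n/t_n)\det L_S$, as claimed. Multiplying by $z^{1+|S|}$ and summing over $S$ gives the formula for $G_n$. ∎

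So the vertex labels form a determinantal point process. The Bernoulli representation is an instance of the general one for such processes [HKPV]. Its parameters are $1$ and the numbers $\lambda/(1+\lambda)$, where $\lambda$ runs over the eigenvalues of $L$.
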